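# The Lifetime of an Attractive Bose Condensate is Set by its Smallest Self-Bound Droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the many-body Schrödinger equation that a trapped three-dimensional condensate of $N$ attracting atoms is metastable whenever the Gross–Pitaevskii energy has a strict nodeless local minimum. The range of the force is $\varepsilon=N^{-\beta}$ trap lengths, with any $0<\beta<1$. The probability of reaching the outer edge of the barrier is $\varepsilon^{(2+o(1))k_*}$, where $k_*\propto N^{1-\beta}$ is the smallest number of atoms that bind in free space. If the wave is absorbed at that edge, the lifetime obeys $\log\tau=(2+o(1))k_*\log(1/\varepsilon)$. This exponent is $o(N)$, whereas overlap and instanton estimates for the collapse of the whole cloud give exponents proportional to $N$.

---

Trapped atoms with a negative scattering length can form a condensate as long as their number stays below a critical value [1]. The corresponding Gross–Pitaevskii solution was found numerically in [2]. Shuryak [3] mapped the barrier around it with trial functions and estimated the tunneling rate as $\exp[-0.57(N_{crit}-N)]$. Stoof [4] and Ueda and Leggett [5] treated the width of the cloud semiclassically, and [5] obtained the exponent $4.58N(1-N/N_{crit})^{5/4}$. The full mean-field instanton was then computed numerically [6]. At fixed $N/N_{crit}$ all these exponents are proportional to $N$.

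None of these estimates is a theorem about $N$ atoms. The difficulty is that the many-body energy has no lower bound of order $N$, however weak the attraction. Triay and Visconti [7] recently recovered such a bound by adding a three-body repulsion. Derivations of the focusing dynamics in three dimensions [8] need a soft scaling of the force and do not reach exponentially long times in a trap. The rigorous theory of [9] concerns spatially local lattice systems. We know of no earlier many-body proof of metastability for the present problem.

A heuristic count suggests what to expect. A force of range $\varepsilon$ and scattering length $a_s$ binds $k_*\sim\varepsilon/|a_s|$ atoms. When $N|a_s|\sim1$ this is $k_*\sim N\varepsilon$. The chance of finding that many independent atoms within one range is about $(N\varepsilon^3/k_*)^{k_*}\sim\varepsilon^{2k_*}$, which is much larger than $e^{-cN}$. Decay through dense clusters was discussed by Kagan, Shlyapnikov and Walraven [10], and the same counting underlies few-body recombination [11]. We show that it gives the exact leading exponent for the interacting gas.

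In units $\hbar=2m=1$ the Hamiltonian is

$$H=\sum_i h_i-V,\qquad h=-\Delta+W,\qquad V=\frac1N\sum_{i<j}v_\varepsilon(x_i-x_j),\qquad v_\varepsilon=\varepsilon^{-3}v(\cdot/\varepsilon).\tag{1}$$

Here $W$ is any positive definite quadratic form. The function $v\ge0$ is bounded, radial and supported in the unit ball, with $g=\int v>0$, so that $a_s\simeq-g/8\pi N$. We take $\varepsilon=N^{-\beta}$ and write $n=N\varepsilon$, $L=\log(1/\varepsilon)$ and $T=-\sum_i\Delta_i$.

Our only further assumption is the precise form of "$N<N_{crit}$". On normalized $u$, with the norm $\langle u,hu\rangle^{1/2}$, the functional

$$\mathcal E(u)=\langle u,hu\rangle-\frac g2\int|u|^4\tag{2}$$

is to have a local minimizer $\varphi>0$ that is strict up to a phase. This holds for small $g$, and along the branch that starts there as long as the second variation stays positive definite modulo the phase. By elliptic regularity $\varphi$ is bounded. Put $e_0=\mathcal E(\varphi)$.

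Let $k_*$ be the least number of atoms for which $T-V$, with the pair potential $v_\varepsilon/N$, has negative spectrum. Put

$$b=\sup_{\|u\|=1}\frac{\iint v(y-z)|u(y)|^2|u(z)|^2\,dy\,dz}{2\|\nabla u\|^2},\tag{3}$$

which is finite by Hardy's inequality.

To mark the edge of the barrier, fix $0<\delta<1/2$ and set $k=\lfloor(1-\delta)k_*\rfloor$ and $\ell=\varepsilon L^2$. For a configuration $x$ of at most $N$ atoms let $\mu_x=N^{-1}\sum_i\delta_{x_i}$, and define

$$M(r)=\max\{k(r/\ell)^{1/2},\,ANr^{9/8}\},\qquad R(x)=\max_{y,\ r\ge\ell}\frac{\#\{i:|x_i-y|\le r\}}{M(r)}.\tag{4}$$

Let $D(\mu)$ be the supremum of $\int f\,(d\mu-\varphi^2dz)$ over all $f$ with $|f|\le1$ and $|\nabla f|\le1$. The *collapse region* is

$$\mathcal A=\{x:\ R(x)\ge1\ \text{ or }\ D(\mu_x)\ge d\}.\tag{5}$$

The constants $A\ge1$ and $d>0$ are fixed below. Thus $\mathcal A$ is entered when $k$ atoms gather in a ball of radius $\ell$, when a larger lump forms, or when the whole cloud changes shape.

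We prove four statements as $N\to\infty$.

**(A)** One has $k_*=(1+o(1))n/b$. Every state that vanishes on $\mathcal A$ has energy at least $Ne_0-o(N)$. Gathering only $(1+\delta)k_*$ atoms in a region of size $O(\varepsilon)$ can lower the energy below $-cN/\varepsilon$.

**(B)** The fraction of atoms in $\varphi$ in the state $e^{-itH}\varphi^{\otimes N}$ tends to one, uniformly for $|t|\le e^{cn}$. The same holds for any initial state that vanishes on $\mathcal A$ and has energy $Ne_0+o(N)$.

**(C)** There are a number $E=Ne_0+o(N)$ and a normalized bosonic state $\Psi$, with condensate fraction tending to one, such that

$$\|1_{\mathcal A}\Psi\|^2=\varepsilon^{(2+o(1))k},\qquad \|e^{-itH}\Psi-e^{-itE}\Psi\|\le|t|\,\varepsilon^{(1-o(1))k}.$$

**(D)** Absorb the wave in $\mathcal A$ at any rate $N^{-C}\le\gamma\le N^C$, so that $\psi_t=e^{-it(H-i\gamma1_{\mathcal A})}\Psi$. Then

$$\tau:=\int_0^\infty|\langle\Psi,\psi_t\rangle|^2dt=\varepsilon^{-(2+o(1))k}.$$

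By (A), the droplet barrier ends at $(1+o(1))k_*$ atoms. Letting $\delta\to0$ slowly enough moves the absorber to that edge and gives

$$\log\tau=(2+o(1))\,k_*\log\frac1\varepsilon=\Big(\frac{2\beta}{b}+o(1)\Big)N^{1-\beta}\log N.\tag{6}$$

Throughout, $N$ is large, $c$ and $C$ are positive constants independent of $N$, and $\sigma>0$ is an arbitrarily small fixed number. Operator inequalities are meant as quadratic forms. We use the standard fact that the lowest energy is the same with or without Bose symmetry. We also use the IMS formula $T=\sum\chi_aT\chi_a-\sum|\nabla\chi_a|^2$, valid when $\sum\chi_a^2=1$.

We begin with three elementary estimates. Local crowding will be measured by

$$Q_r(x)=\sup_y\sum_i\zeta\Big(\frac{x_i-y}{r}\Big)^2,\qquad \zeta(z)=\min\{1,(2-|z|)_+\}.$$

This lies between the largest occupation of a ball of radius $r$ and that of a ball of radius $2r$. The function $\sqrt{Q_r}$ has Lipschitz constant $1/r$. We write $Q=Q_\varepsilon$ and $q=n/L$. Removing atoms never increases $Q_r$ or $R$.

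The first estimate bounds the *field of frozen atoms*. For a finite measure $\mu$ let $\bar\mu(r)=\sup_y\mu(B(y,r))$ and $U(z)=r_0^{-3}\mu(B(z,4r_0))$. For $0\le\lambda\le1/r_0$,

$$U\le C\Big[\int_{r_0}^\infty\bar\mu(r)(1+\lambda r)e^{-\lambda r}\frac{dr}{r^2}\Big](-\Delta+\lambda^2).\tag{7}$$

Indeed, let $G_\lambda(r)=e^{-\lambda r}/4\pi r$. Schur's test with the function $U^{1/2}$ gives $\|U^{1/2}(-\Delta+\lambda^2)^{-1}U^{1/2}\|\le\sup G_\lambda*U$. Moreover $G_\lambda*U(y)\le C\int G_\lambda(\max\{|y-z|,r_0\})\,d\mu(z)$, and an integration by parts gives (7).

Let $U_x$ be this field for $\mu=\mu_x$ and $r_0=\varepsilon$. Then

$$U_x\le C(1-\Delta)\quad\text{if }R(x)\le3,\tag{8}$$

$$U_x\le-\sigma\Delta+C_\sigma\quad\text{if also }Q(x)\le16q.\tag{9}$$

To see this, note that $\bar\mu(r)\le C\varepsilon\max\{1,(r/\ell)^{1/2}\}+3Ar^{9/8}$. The second term contributes $C\lambda^{-1/8}$ to the bracket in (7). The first contributes $C\varepsilon/r'$ from $r\ge r'$, for any $\varepsilon\le r'\le\ell$. Taking $r'=\varepsilon$ and $\lambda=1$ gives (8). For (9), take $r'=\varepsilon L^{1/3}$ and use $\bar\mu(r)\le C(q/N)(r/\varepsilon)^3$ below $r'$. The bracket is then at most $C(L^{-1/3}+\lambda^{-1/8})$.

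Atom $i$ feels the attraction $U_i=N^{-1}\sum_{j\ne i}v_\varepsilon(x_i-x_j)\le CU_{x\setminus i}(x_i)$. So (8) and (9) apply to it with the other atoms held fixed.

The second estimate is the *kinetic cost of a cluster*. For $m\ge2$ atoms and $a\ge250\log_2(4m)$,

$$T\ge c\,a\,r^{-2}\,1_{\{Q_r\ge a\}}.\tag{10}$$

Tile space by cubes $\Gamma$ of side $r$, with occupations $n_\Gamma$. Hardy's inequality gives $-\Delta_i\ge cr^{-2}1_\Gamma(x_i)$ for each cube. Average this with weights proportional to $2^{n'_\Gamma}-1$, where $n'_\Gamma$ omits atom $i$ and so does not depend on $x_i$. Summing over $i$,

$$T\ge cr^{-2}\,\frac{\sum_\Gamma n_\Gamma(2^{n_\Gamma-1}-1)}{\sum_\Gamma(2^{n_\Gamma}-1)}.$$

If $Q_r\ge a$, then $n_{\max}\ge a/125$. Cubes with $n_\Gamma<n_{\max}/2$ contribute at most $m2^{n_{\max}/2}$ to the denominator, which is at most half of it. The ratio is therefore at least $n_{\max}/12$, proving (10).

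The third estimate concerns *adding an atom*. Let $\theta(x)$ equal 1 for $R\le1$, equal 0 for $R\ge1+\delta$, and be linear in $R$ between. If $x$ has fewer than $N$ atoms and $z$ is a random point with density at most $\varrho\ge1$, then

$$0\le\theta(x)-\mathbb E\,\theta(x,z)\le C\varrho^{3/5}/N.\tag{11}$$

If $\theta$ drops, then $R(x,z)$ is attained on a ball that contains $z$ and holds more than $M(r)$ atoms. This forces $r<1$, and the drop is at most $1/(\delta M(r))$. Choose a dyadic $s$ with $s\le r<2s$. Then $B(z,4s)$ contains at least $Ns^{9/8}/2$ points of $x$. By Markov's inequality such $z$ fill a volume at most $Cs^{15/8}$. The mean drop is thus at most $CN^{-1}\sum_ss^{-9/8}\min\{1,\varrho s^{15/8}\}$, which gives (11).

Stability is now established in two steps. The first deals with *small droplets*. Let $c_m$ be the best constant in $\sum_{i<j\le m}v(x_i-x_j)\le c_mT$. We claim that

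$$c_m/m\to b.\tag{12}$$

Product states give $c_m\ge(m-1)b$. For the converse put $\hat V=(m-1)^{-1}\sum_{i<j}v(x_i-x_j)$. Lewin, Nam and Rougerie [12] proved that the lowest energy per particle of $T-\hat V/b$ tends to the infimum of its Hartree functional. By (3) that infimum is zero, so $\hat V\le bT+o(m)$.

To remove the error term, fix a small $\eta$. Take an IMS partition in the variable $\sqrt{Q_1}$, subordinate to $\{Q_1\le2\eta m\}$ and $\{Q_1\ge\eta m\}$. On the first set the normalized empirical measure of any $m-1$ atoms has $\bar\mu(r)\le\min\{C\eta r^3,1\}$ for $r\ge1$. There (7) with $\lambda=0$ gives $\hat V\le C\eta^{1/3}T\le bT$. On the second set we use $\hat V\le bT+o(m)$. Including the localization error,

$$\hat V\le bT+o(m)1_{\{Q_1\ge\eta m\}}\le(b+o(1))T$$

by (10). This proves (12). By scaling, $k_*$ is the least $m$ with $c_m>n$, so $k_*=(1+o(1))n/b$.

It follows that $V\le\kappa T$ for any group of at most $(1+\delta)k$ atoms, with $\kappa=1-\delta^2+o(1)$. We now extend this to any number $m\le N$ of atoms:

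$$1_{\{R\le1+\delta\}}V\le(1-\delta^2/2)\,T+CN.\tag{13}$$

Tile space by cubes $\Gamma$ of side $\ell$. Let $x_\Gamma$ be the atoms in $\Gamma$, and $V_\Gamma$ the interaction among those in the concentric cube of side $(1-\sigma)\ell$. Averaged over translations of the tiling, $\sum_\Gamma V_\Gamma$ is at least $(1-4\sigma)V$. It is therefore enough to bound this sum for a fixed tiling.

Call $\Gamma$ sparse if $Q(x_\Gamma)\le2q$, and dense otherwise. Delete atom $i$ and keep only the atoms in the cubes that are then sparse. This configuration does not depend on $x_i$ and has $Q\le16q$. By (9), the sparse cubes contribute at most $\sigma T+C_\sigma N$ on $\{R\le1+\delta\}$.

For the dense cubes, fix $\Gamma$, the set $S$ of atoms in it, and the positions of the others. We need only consider $|S|\le(1+\delta)k$ and outside configurations with $R\le1+\delta$. These conditions do not restrict the positions inside $\Gamma$, and they imply $R(x)\le3$.

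Choose $\chi^2+\chi'^2=1$ with gradients at most $C_\sigma/\ell$, such that $\chi=1$ on the inner cube and $\chi=0$ near $\partial\Gamma$. The functions $\prod_{i\in S'}\chi(x_i)\prod_{i\in S\setminus S'}\chi'(x_i)$, for $S'\subset S$, form an IMS partition of $\Gamma^S$. On each piece $V_\Gamma\le V(x_{S'})$, and the localized wave function extends by zero in the variables of $S'$. Applying $V\le\kappa T$ in those variables gives

$$\int_{\Gamma^S}V_\Gamma|\psi|^2\le\kappa\int_{\Gamma^S}|\nabla_S\psi|^2+C_\sigma k\ell^{-2}\int_{\Gamma^S}|\psi|^2.$$

Apply this to $\psi$ times a cutoff in $\sqrt{Q(x_\Gamma)}$ that vanishes for $Q\le q$ and equals 1 for $Q\ge2q$. Its squared gradient is at most $C/(q\varepsilon^2)\le k/\ell^2$. After summing, the dense cubes contribute at most

$$(\kappa+\sigma)T+C_\sigma k\ell^{-2}\,1_{\{R\le3\}}\,\#\{\Gamma:Q(x_\Gamma)\ge q\}.$$

Each cube counted here contains at least $q^2/2$ ordered pairs at distance at most $4\varepsilon$. The total number of such pairs is $N\varepsilon^3\sum_iU_{x\setminus i}(x_i)$. By (8) the last term is at most

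$$C_\sigma k\ell^{-2}q^{-2}N\varepsilon^3(T+N)\le C_\sigma L^{-2}(T+N).$$

Choosing $\sigma$ small proves (13).

The second step deals with the *cloud as a whole*. We first fix the constants. Take $A$ large compared with $\|\varphi\|_\infty^2$, and so large that

$$\int_{B(y,r)}|u|^2\le\tfrac12Ar^{9/8}\quad\text{for all balls, if }\|u\|=1,\ \langle u,hu\rangle\le\langle\varphi,h\varphi\rangle.\tag{14}$$

This is possible because the left side is at most $\min\{1,Cr^2\|\nabla u\|^2\}$. Let $\mathcal S$ be the set of normalized $u$ in the form domain with $\int_{B(y,r)}|u|^2\le3Ar^{9/8}$ for all balls. Letting $r_0\to0$ in (7) shows that $\mathcal E(u)\ge\frac12\langle u,hu\rangle-C$ on $\mathcal S$.

There is a $d>0$ such that the only $u\in\mathcal S$ with $D(|u|^2)\le2d$ and $\mathcal E(u)\le e_0$ are the multiples of $\varphi$. Otherwise take counterexamples $u_j$ with $D\to0$. The $|u_j|$ are bounded in the form domain, so they converge to $\varphi$ weakly and in $L^4$. The inequality $\mathcal E(|u_j|)\le e_0$ makes the convergence strong. Strict minimality then gives $|u_j|=\varphi$ for large $j$, and $\mathcal E(u_j)\le e_0$ forces a constant phase, a contradiction.

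Finally choose $K$ with $Kd>e_0-\inf_{\mathcal S}\mathcal E$. These choices and (14) give

$$\mathcal F(u):=\langle u,hu\rangle-\frac g2\,1_{\mathcal S}(u)\int|u|^4+K\big(D(|u|^2)-d\big)_+\ \ge\ e_0,\tag{15}$$

with equality only for multiples of $\varphi$.

As is usual for shape resonances [13], we fill in the region beyond the barrier. For $m\le N$ atoms set

$$\tilde H_m=\sum_ih_i-\theta V+P,\qquad P=NK(D(\mu_x)-d)_+.$$

Let $E_m$ be its lowest eigenvalue. Write $\tilde H=\tilde H_N$ and $E=E_N$, and let $\Psi>0$ be the ground state of $\tilde H$. The difference $H-\tilde H$ is a function supported in $\mathcal A$ and bounded by a power of $N$. By (13),

$$\tilde H_m\ge\tfrac12\delta^2\sum_ih_i-CN.\tag{16}$$

Since $E_m\le CN$, the ground states satisfy

$$\Big\langle\sum_ih_i\Big\rangle+\big\langle1_{\{R\le1+\delta\}}V\big\rangle\le CN,\tag{17}$$

as does every state with $\langle\tilde H_m\rangle\le CN$.

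Add to the ground state of $\tilde H_m$ one atom in the state $\varphi$. This raises $P$ by at most $K$. By (11) and (17) it reduces $\langle\theta V\rangle$ by at most $C$. Hence

$$E_{m+1}\le E_m+C.\tag{18}$$

Next we split off the configurations that contain a cluster. Let $s$ be $(\sqrt{Q/q}-1)/(\sqrt2-1)$ clipped to $[0,1]$, and put

$$\alpha=\frac\pi2\,\frac{e^{L^2s}-1}{e^{L^2}-1},\qquad\xi_0=\cos\alpha,\qquad\xi_1=\sin\alpha.$$

Then $\xi_0$ is supported in $\{Q\le2q\}$ and $\xi_1$ in $\{Q\ge q\}$. On the latter set (10) and (16) give $\tilde H-E\ge cq/\varepsilon^2$, because $q/\varepsilon^2\gg N$. The localization error is $|\nabla\alpha|^2\le CL^4(q\varepsilon^2)^{-1}(\xi_1^2+e^{-L^2})$. Therefore

$$\tilde H-E\ge\xi_0(\tilde H-E)\xi_0+cq\varepsilon^{-2}\xi_1^2-1.\tag{19}$$

Call a sequence of normalized bosonic states $\Phi$ *low* if $\langle\tilde H\rangle_\Phi\le E+o(N)$. We claim that

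$$E=Ne_0+o(N),\quad\text{and low states have condensate fraction}\to1\text{ and }\langle D\rangle\to0.\tag{20}$$

For the upper bound on $E$, use $\varphi^{\otimes N}$. If $R\ge1$, then for some $s=2^j\ell\le1$ an atom has at least $M(s)/2$ neighbours within $4s$. For independent atoms this has probability at most

$$N\big(C\|\varphi\|_\infty^2Ns^3/M(s)\big)^{M(s)/2}\le N2^{-k/2},$$

where $C$ is a numerical constant. So $\langle(1-\theta)V\rangle\to0$. The law of large numbers gives $\langle P\rangle=o(N)$. Hence $\langle\tilde H\rangle=Ne_0+o(N)$ in this state.

Now let $\Phi$ be low. By (19), $\|\xi_1\Phi\|\to0$ and the normalized $\xi_0\Phi$ is low. We may therefore assume $Q\le2q$ on the support of $\Phi$. There $\theta V\le\frac12\sum_iI_iU_i$, where $I_i$ indicates that $x\setminus i$ has $R\le1+\delta$ and $Q\le2q$.

Let $J_s$ be the heat kernel. Regard $\Phi$ as a function $\psi$ of $x_i$, and let $\psi_y$ be its translate by $y$. When $I_i=1$, the Schwarz inequality, (9) and $\|\psi-\psi_y\|\le|y|\,\|\nabla\psi\|$ give

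$$\int(U_i-J_s*U_i)|\psi|^2\le\int dy\,J_s(y)\int U_i\,|\psi-\psi_y|\,(|\psi|+|\psi_y|)\le C(\sigma+C_\sigma s)^{1/2}\|\psi\|_{H^1}^2.$$

Since $J_s*v_\varepsilon\to gJ_s$ uniformly, (17) yields

$$\frac{\langle\theta V\rangle}{N}\le\frac g2\Big\langle1_{\{R\le3\}}\iint J_s(y-z)\,d\mu_x(y)\,d\mu_x(z)\Big\rangle+C(\sigma+C_\sigma s)^{1/2}+o(1).\tag{21}$$

By (17) the one-body density matrices are precompact in trace norm. The quantum de Finetti theorem [12] then gives a subsequence and a probability measure $\nu$ on normalized $u$, such that every $j$-body density matrix converges in trace norm to $\int|u^{\otimes j}\rangle\langle u^{\otimes j}|\,d\nu$. In particular, the law of $\mu_x$ converges to that of $|u|^2$.

For fixed $r_0$ and large $N$, the condition $R\le3$ implies $\mu_x(B(y,r))\le3Ar^{9/8}$ for all open balls with $r\ge r_0$. This condition on the measure is weakly closed. Take the upper limit in (21), let $r_0\to0$, and use $\int|u|^2(J_s*|u|^2)\le\int|u|^4$. Then let $s\to0$ and finally $\sigma\to0$. With Fatou's lemma for $h$ we obtain

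$$e_0\ge\liminf\langle\tilde H\rangle_\Phi/N\ge\int\mathcal F\,d\nu.$$

By (15), $\nu$ is carried by the multiples of $\varphi$. This proves (20), and shows that $\varphi^{\otimes N}$ is low.

Statement (A) now follows. On states that vanish on $\mathcal A$ the forms of $H$ and $\tilde H$ agree. For the last assertion, take a compactly supported $u$ whose ratio in (3) exceeds $b/(1+\delta/2)$. Put $\lceil(1+\delta)k_*\rceil$ atoms in $\varepsilon^{-3/2}u(\cdot/\varepsilon)$ and the rest in $\varphi$. The energy is at most $-cn/\varepsilon^2+CN$, and taking the square root of the symmetrized probability density does not raise it.

We turn to the *lifetime*. The first task is to show that all low-lying states avoid $\mathcal A$, for which we use a version of Agmon's method [14]. Let $\Pi$ project on the energies $\tilde H\le E_1$. Suppose $G\ge0$ is a bounded function and $f$ is a bounded Lipschitz function that vanishes wherever $G\ne0$. Then

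$$\tilde H+G-|\nabla f|^2\ge E_1+1\quad\Longrightarrow\quad\|e^f\Pi\|\le\|G\|_\infty.\tag{22}$$

This follows from the identity $\Pi=\int_0^\infty e^{-t(\tilde H+G)}Ge^{t\tilde H}\Pi\,dt$, the relation $e^fG=G$, and the bound $\|e^fe^{-t(\tilde H+G)}e^{-f}\|\le e^{-t(E_1+1)}$.

Let $E_1\le E+N$, $r\ge\varepsilon$ and $a\ge k$. Choose $G=ar^{-2}1_{\{Q_r\le a/4\}}$ and $f=\lambda\sqrt a\,(\sqrt{Q_r}-\sqrt a/2)_+$, with $\lambda$ a small constant. By (10) and (16), $\tilde H+G-|\nabla f|^2\ge car^{-2}-CN$. So there is a constant $C_0$ such that

$$\|1_{\{Q_r\ge a\}}\Pi\|\le e^{-ca}\qquad\text{if }a/r^2\ge C_0N.\tag{23}$$

This applies to $(r,a)=(2s,M(s))$ for $\ell\le s\le r_1$, where $r_1$ is a small constant. It also applies to $(r,a)=(\rho,k)$, where $\rho=\varepsilon L^6$.

Suppose a ball of radius $r\ge r_1$ holds at least $M(r)$ atoms. Testing with $\min\{r/2,(3r/2-|z-y|)_+\}$ and using (14) gives $D\ge r_1^{17/8}/10$. Let $d_1$ be the smaller of this number and $d$, and take $G=N1_{\{D\le d_1/2\}}$. Then $\tilde H+G\ge E+3c_1N$ for some $0<c_1<1$. Otherwise a subsequence of the ground states of $\tilde H+G$ would be low while $\langle G\rangle=o(N)$, contrary to (20).

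Fix $E_1=E+c_1N$. Since $D(\mu_x)$ has Lipschitz constant $N^{-1/2}$, we may take $f=\sqrt{c_1}\,N(D-d_1/2)_+$ in (22). This gives $\|1_{\{D\ge d_1\}}\Pi\|\le e^{-cN}$.

Let $\mathcal A_0$ be the event that some $k$ atoms lie in a ball of radius $\rho$. Every other point of $\mathcal A$ has either $D\ge d_1$, or $Q_{2s}\ge M(s)\ge kL^2$ for one of $O(L)$ scales $s=2^j\rho\le r_1$. Hence

$$\|1_{\mathcal A}\Pi\|\le e^{-cn},\qquad\|1_{\mathcal A\setminus\mathcal A_0}\Pi\|\le e^{-cnL^2}.\tag{24}$$

This proves (B). The initial states named there are low, so $\|(1-\Pi)\Phi\|\to0$. Duhamel's formula and (24) give $\|(e^{-itH}-e^{-it\tilde H})\Pi\|\le|t|N^Ce^{-cn}$. The states $e^{-it\tilde H}\Phi$ are low for any choice of times $t=t_N$, so (20) applies to them.

The exact exponent requires a sharp *upper bound* on $p=\|1_{\mathcal A}\Psi\|^2$. Tag the atoms $1,\dots,k$. Let $T_k$ be their kinetic energy and $x^\circ$ the remaining configuration. Pointwise,

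$$(\theta V)(x)\le(\theta V)(x^\circ)+\sum_{i\le k}\theta(x)U_i,\qquad P(x)\ge P(x^\circ)-Kk.$$

We bound the untagged atoms by their ground-state energy, an idea taken from [15]. By (9) and (18), on functions supported in $\{Q\le2q\}$,

$$\tilde H-E\ge(1-\sigma)T_k-C_\sigma k.\tag{25}$$

The error here is of order $k$, not $N$.

Let $Y=\sum_{i\le k}|x_i-\bar x|^2$, where $\bar x$ is the centre of mass of the tagged atoms. The oscillator bound in $3(k-1)$ dimensions is $T_k+Y/4t^2\ge3(k-1)/2t$. For $\rho^2\le t\le1$ we have $k/t\ll q/\varepsilon^2$. So (19) and (25) give, on all states,

$$\tilde H-E+\frac{Y}{4t^2}\ge(1-\sigma)\frac{3(k-1)}{2t}-C_\sigma k.$$

Evaluate this on $\Phi=e^{-Y/4t}\Psi$ and put $Z(t)=\|\Phi\|^2$. The eigenvalue equation gives

$$\langle\Phi,(\tilde H-E)\Phi\rangle=\int|\nabla e^{-Y/4t}|^2\Psi^2=\Big\langle\Phi,\frac{Y}{4t^2}\Phi\Big\rangle=\frac{Z'}2.$$

Therefore $Z'/Z\ge3(1-\sigma)(k-1)/2t-C_\sigma k$. Since $Z(1)\le1$, integration yields $Z(\rho^2)\le e^{C_\sigma k}\rho^{3(1-\sigma)(k-1)}$.

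If the tagged atoms lie in a ball of radius $\rho$, then $Y\le k\rho^2$. There are $\binom Nk\le(C/\varepsilon)^k$ ways to tag, so

$$\|1_{\mathcal A_0}\Psi\|^2\le(C/\varepsilon)^ke^{k/2}Z(\rho^2)\le\varepsilon^{(2-3\sigma-o(1))k}.$$

As $\sigma$ is arbitrary, this and (24) give

$$p\le\varepsilon^{(2-o(1))k}.\tag{26}$$

For the matching *lower bound*, let $\Psi'>0$ be the ground state of $\tilde H+1_{\mathcal A}$ and $E'=E+p'$ its energy. We shall prove

$$(c\varepsilon^2)^k\le\|1_{\mathcal A}\Psi'\|^2\le p'\le p.\tag{27}$$

The last two inequalities follow from the variational principle.

For the first, consider paths $\omega:[-1,1]\to\mathbb R^{3N}$. Let $S(\omega)$ be the time integral of the potential of $\tilde H+1_{\mathcal A}$. Let $d\omega$ be Wiener measure with generator $\Delta$ and Lebesgue-distributed starting point. By the Feynman–Kac formula,

$$\Psi'(\omega(-1))\,\Psi'(\omega(1))\,e^{2E'-S(\omega)}\,d\omega$$

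is a probability measure under which every $\omega(t)$ has density $\Psi'^2$.

Sample $\omega$, and choose $z_1,\dots,z_k$ independently and uniformly in $B=B(0,\varepsilon)$. Form $\omega'$ by rerouting each tagged atom through $z_i$ at time 0, using independent Brownian bridges and keeping its endpoints. The midpoint of an unconstrained bridge has density

$$\pi_i(z)=(2\pi)^{-3/2}\exp\Big(-\tfrac12\big|z-\tfrac12(\omega_i(-1)+\omega_i(1))\big|^2\Big).$$

Resampling unconstrained bridges preserves $d\omega$. Hence, for any $F\ge0$ supported in $\{x_1,\dots,x_k\in B\}$,

$$\int F\,\Psi'^2=\mathbb E\Big[F(\omega'(0))\,e^{S(\omega)-S(\omega')}\prod_{i\le k}|B|\,\pi_i(z_i)\Big].\tag{28}$$

We claim that $\mathbb E[S(\omega')-S(\omega)]\le Ck$. By (17), $\mathbb E|\omega_i(t)|^2\le C$, so the trap contributes at most $Ck$. The terms $P$ and $1_{\mathcal A}$ also contribute at most $Ck$. For the interaction, write $x=\omega(t)$ and $x'=\omega'(t)$. Then

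$$(\theta V)(x)-(\theta V)(x')\le\sum_{i\le k}\theta(x)U_i(x)+\big(\theta(x^\circ)-\theta(x')\big)1_{\{R(x)\le1+\delta\}}V(x).$$

The first term has mean $(2k/N)\langle\theta V\rangle\le Ck$. Given $\omega$, the $k$ new points are independent, with densities at most $C(|t|(1-|t|))^{-3/2}$. Apply (11) $k$ times and then (17). The second term then has mean at most $Ck(|t|(1-|t|))^{-9/10}$, which is integrable in $t$. This proves the claim.

Let $N_B$ be the number of atoms in $B$, and take $F=2^{-N_B}1_{\{x_1,\dots,x_k\in B\}}$. Hardy's inequality and (17) give $\mathbb EN_B(\omega'(0))\le k+CN\varepsilon^2\le Ck$. Also $\mathbb E\log\pi_i(z_i)\ge-C$. Jensen's inequality in (28) therefore gives $\int F\Psi'^2\ge(c\varepsilon^3)^k$. Since $\binom{N_B}{k}\le2^{N_B}$, symmetry implies

$$\int_{\{N_B\ge k\}}\Psi'^2\ge\binom Nk\int F\,\Psi'^2\ge(c\varepsilon^2)^k.$$

The set $\{N_B\ge k\}$ lies in $\mathcal A$, so (27) is proved.

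Statement (C) follows from (20), (26), (27) and the bound $\|(H-E)\Psi\|=\|(H-\tilde H)\Psi\|\le N^C\sqrt p$.

It remains to convert these probabilities into the *decay time* of (D). Write $H-i\gamma1_{\mathcal A}=\tilde H+X$. The function $X$ is supported in $\mathcal A$, and $|X|\le\Lambda$ with $\Lambda$ a power of $N$. The loss of norm gives $2\gamma\int_0^\infty\|1_{\mathcal A}\psi_t\|^2dt\le1$. Hence

$$\big|e^{iEt}\langle\Psi,\psi_t\rangle-1\big|\le\int_0^t\Lambda\sqrt p\,\|1_{\mathcal A}\psi_s\|\,ds\le\Lambda\sqrt{pt/2\gamma}.$$

The right side is at most $1/2$ until $t=\gamma/(2\Lambda^2p)$, so

$$\tau\ge\gamma/(8\Lambda^2p).\tag{29}$$

For the opposite bound, let $\eta>0$ and put $u=(\tilde H+X-E-y-i\eta)^{-1}\Psi$ and $w(y)=\langle\Psi,u\rangle$. By Plancherel's theorem, $\tau=\lim_{\eta\to0}(2\pi)^{-1}\int|w|^2dy$.

Pair the equation for $u$ with $u$. The imaginary part gives $\gamma\|1_{\mathcal A}u\|^2\le|w|$. In the real part we use $\tilde H-E+1_{\mathcal A}\ge p'$, a device similar to the uncertainty principle of [16]. This gives

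$$(p'-y)\|u\|^2\le\big(1+(\Lambda+1)/\gamma\big)|w|.$$

Since $|w|\le\|u\|$, we get $|w|\le N^C/p'$ for $|y|\le p'/2$.

Pairing the same equation with $\Psi$ gives $|y||w|\le1+\Lambda\sqrt{p|w|/\gamma}$, and so $|w|\le2/|y|+\Lambda^2p/(\gamma y^2)$. Using this for $|y|>p'/2$ and integrating,

$$\tau\le N^Cp^2/p'^3.\tag{30}$$

By (26) and (27), both $p$ and $p'$ equal $\varepsilon^{(2+o(1))k}$. Thus (29) and (30) prove (D).

A few comments on scope are in order. The closed system has discrete spectrum, and for it we prove only the lower bounds (B) and (C) on the survival time. The time guaranteed by (C) is $\tau^{1/2+o(1)}$. The two-sided law (6) refers to absorption at the edge of the barrier, and we do not follow the droplet beyond that edge.

The limit is taken at zero temperature and fixed $N/N_{crit}<1$. At finite $N$ and close enough to the critical point, the collective exponent of [5] can be the smaller one. The force in (1) is purely attractive and too weak to bind a few atoms, so (6) is not a numerical prediction for $^7$Li, which has molecular bound states.

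To summarize, a strict nodeless local minimum of the Gross–Pitaevskii energy gives a metastable condensate of the full $N$-body problem, for every $0<\beta<1$ and with no stabilizing repulsion. The most probable route through the barrier involves only the $k_*$ atoms of the smallest self-bound droplet, a vanishing fraction of the cloud. Its exponent is $2k_*\log(1/\varepsilon)$, which to leading order is independent of the shape of the trap and of the height of the mean-field barrier.
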